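\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[The cubic NLW in dimension 5 below the critical scaling]{Scattering and Partial Regularity below the Critical Scaling for the Defocusing Cubic Wave Equation in Dimension Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study smooth solutions of $u_{tt}-\Delta u+u^3=0$ in dimension $d=5$, assuming neither symmetry nor a bound on the critical norm. We prove that if the time average of $\|u(t)\|_{L^6_x}^3$ is small on a single sufficiently late interval, of length a fixed multiple of the energy, then $u$ is global and scatters, however large it was before. We also prove that if $u\in L^3_tL^6_x$ up to a blow-up time, then the singular set has Hausdorff dimension at most one. The norm $L^3_tL^6_x$ is supercritical: it scales like $\dot H^{4/3}_x$, while the critical space is $\dot H^{3/2}_x$. Whether real solutions can blow up in this dimension is not decided here.
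\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem
\begin{align*}
\textrm{(NLW)}\quad\left\lbrace\begin{array}{rl}\partial_{tt}u-\Delta u+u^3&=0,\\
(u,\partial_tu)|_{t=0}&=(u_0,u_1)\in C_c^\infty(\R^5)\times C_c^\infty(\R^5),\end{array}\right.
\end{align*}
for a real function $u$. The equation is invariant under $u\mapsto\lambda u(\lambda t,\lambda x)$, and so is the $\dot H_x^{3/2}\times\dot H_x^{1/2}$ norm. The conserved \emph{energy}
\[
E=\int_{\R^5}\tfrac12|u_t|^2+\tfrac12|\nabla u|^2+\tfrac14u^4\,dx
\]
is sent to $E/\lambda$. Thus (NLW) is energy-supercritical, and $E$ has the dimension of a time.

By a \emph{solution} we mean the smooth solution with nonzero data on its maximal forward interval $[0,T_*)$. It \emph{scatters} if $T_*=\infty$ and its distance in $\dot H_x^{3/2}\times\dot H_x^{1/2}$ to some free wave tends to zero as $t\to\infty$. We attach to the data the time
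\[
t_*=(D/E)^2,\qquad D=\|u_0\|_{\dot B^{5/2}_{1,2}}+\|u_1\|_{\dot B^{3/2}_{1,2}},
\]
after which their linear evolution has dispersed.

Bulut \cite{Bulut5} proved that a solution whose critical norm stays bounded on its whole lifespan is global and scatters. We ask what remains true when no critical norm is controlled. Our main result is the following.

\begin{theorem}\label{thm1}
There are absolute constants $c,C>0$ with the following property. Let $u$ be a solution to (NLW), and suppose that one compact interval $I\subset[t_*,T_*)$ satisfies
\begin{equation}\label{quiet}
|I|\geq CE\qquad\text{and}\qquad\frac1{|I|}\int_I\|u(t)\|_{L^6_x}^3\,dt\leq cE^{-1/2}.
\end{equation}
Then $T_*=\infty$, $u$ scatters, and
\begin{equation}\label{decay}
\|u(t)\|_{L_x^6}^3\leq\frac{CE^{1/2}}{E+t-\sup I}\qquad\text{for all }t\geq\sup I.
\end{equation}
\end{theorem}

Nothing is assumed about the size of $u$ before $I$, or about any Sobolev norm above the energy. Condition \eqref{quiet} bounds $u^3$ only in $L^1_tL^2_x$, which is the norm that controls the Duhamel term in the \emph{energy} space. As a consequence, a global solution can fail to scatter only by growing at a definite rate.

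\begin{corollary}\label{cor1}
If $u$ is a solution to (NLW) with $T_*=\infty$ which does not scatter, then
\[
\liminf_{T\to\infty}\frac1T\int_0^T\|u(t)\|^3_{L^6_x}dt\geq cE^{-1/2}
\quad\text{and}\quad
\lim_{T\to\infty}\frac{\|u\|_{L^\infty([T,2T]\times\R^5)}}{T}=\infty .
\]
\end{corollary}

The method is local, and it also applies at a finite blow-up time. If $T_*<\infty$, call $x_0$ \emph{regular} if $u$ and all its derivatives are bounded on $[T_*-\rho,T_*)\times B(x_0,\rho)$ for some $\rho>0$. Let $\Sigma$ be the set of points which are not regular.

\begin{theorem}\label{thm2}
Let $u$ be a solution to (NLW) with $T_*<\infty$, and suppose that for some $a\geq0$
\begin{equation}\label{rate}
\liminf_{\rho\to0}\ \rho^a\int_{T_*-3\rho}^{T_*-\rho}\|u(t)\|_{L^6_x}^3\,dt<\infty .
\end{equation}
Then $\Sigma$ has Hausdorff dimension at most $1+2a$. In particular, if $u\in L^3_t([0,T_*);L^6_x)$, then $\dim\Sigma\leq1$.
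\end{theorem}

For comparison, the integral in \eqref{rate} would be of size $\rho^{1/2}$ for blow-up at the self-similar rate. So \eqref{rate} is weaker than a scale-invariant bound by a power of $\rho$, and it is required only along a sequence of scales.

In the energy-critical case, global regularity is due to Struwe \cite{Struwe}, Grillakis \cite{Grillakis} and Shatah and Struwe \cite{ShatahStruwe}. In the supercritical regime, global existence and scattering under an a priori bound on the critical norm were obtained by Kenig and Merle \cite{KM} for radial data in dimension three, by Killip and Visan \cite{KV} without symmetry, and by Bulut \cite{BulutCubic,BulutRadial,Bulut5} for the cubic equation in dimensions $d\geq5$. The paper \cite{Bulut5} is the work closest to this one. For weighted energy decay of defocusing waves, see Yang \cite{Yang}.

It is now known that such theorems cannot be unconditional in general. Blow-up was constructed by Tao \cite{Tao} for systems, and by Shao, Wei and Zhang \cite{SWZ1} and Buckmaster and Chen \cite{BC} for complex solutions. For real solutions it was constructed by Cadiot, Ionescu and Palasek \cite{CIP}, whose result includes the cubic equation for $d\geq9$, and by Shao, Wei and Zhang \cite{SWZ2} for $d\geq4$ and large powers. None of these constructions covers (NLW).

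Theorems \ref{thm1} and \ref{thm2} are modeled on Leray's eventual regularity theorem \cite{Leray} and on the theorem of Caffarelli, Kohn and Nirenberg \cite{CKN} for the Navier--Stokes equations. They fall short of those models in that they are conditional: we cannot derive \eqref{quiet} or \eqref{rate} from the energy. We neither construct nor exclude finite time blow-up for (NLW). In particular, our results do not contain the global existence statement of \cite{Bulut5}.

\subsection{Outline of the proof of Theorem \ref{thm1}}

The wave equation has no smoothing, and a wave of small energy can focus at an arbitrarily small scale. We must show that the waves generated by the nonlinearity do not do so. As in Morawetz and Strauss \cite{MS}, we split the Duhamel integral according to the age of the source. As in \cite{KV,Bulut5}, the main a priori information is the energy flux. There are three ingredients.

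\begin{itemize}
\item The flux bounds $u^2$ in $L^2$ of every light cone. We deduce that the wave emitted by a source at distance $r$ lies in $L^\infty_xL^2_t$, with norm $O(r^{-3/2}E)$ (Proposition \ref{prop_source}). This norm scales like $\dot H^2_x$, a full derivative above the energy. Reversed space-time norms of this kind were studied by Beceanu and Goldberg \cite{BG}.
\item A free wave of finite energy which lies in $L^\infty_xL^2_t$ cannot concentrate on a light cone, since it would then have to pass close to the vertex (Proposition \ref{prop_cone}).
\item The bounds from the first step are not summable as $r\to0$. We feed the second step back into the first twice, and gain a power of $r$. The outcome is a superlinear bound for $\|u(t)\|_{L^6_x}^3$ in terms of its own backward maximal function (Proposition \ref{prop_key}).
\end{itemize}

Under \eqref{quiet} there is a time at which this maximal function is small, and the superlinear bound keeps it small afterwards.

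The argument never bounds the critical norm. Indeed, its hypotheses allow a wave packet of frequency $K$, height $\varepsilon K^{1/2}$ and dimensions $K^{-1}\times(K^{-1/2})^4$. The energy norm and the $L^6_x$ norm of such a packet are $O(\varepsilon)$, but its critical norm is of size $\varepsilon K^{1/2}$.

\subsection*{Outline of the paper}
Section \ref{sec_prelim} fixes notation and collects standard tools. Section \ref{sec_cone} studies free waves on light cones, and Section \ref{sec_source} estimates waves emitted by distant sources. Section \ref{sec_key} proves the superlinear bound, and Section \ref{sec_proof} deduces the main results. A weighted inequality on the cone is proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Notation}
We write $\partial=(\partial_t,\nabla)$ and $\Box=\partial_{tt}-\Delta$. The free wave with data $(f,g)$ at time zero is $S(t)(f,g)$. A function given on a slab $J\times\R^5$ is extended by zero. If $F$ is supported in such a slab, the \emph{wave emitted by $F$} is the free wave
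\[
w(t)=-\int_J\frac{\sin((t-s)|\nabla|)}{|\nabla|}F(s)\,ds,\qquad t\in\R .
\]
All free waves below have smooth, compactly supported data, or are frequency projections of such waves.

The integral over the backward light cone with vertex $(t,x)$ is
\[
\int_{C(t,x)}g=\int_{\R^5}g(t-|y|,x+y)\,dy .
\]
For $r>0$ and $g^h(t,x)=g(t,x+h)-g(t,x)$ we define
\begin{gather*}
\Phi(g)=\sup_{t,x}\int_{C(t,x)}g^4,\qquad
\|g\|_{q,r}=\sup_{t,x}\Big(\int_{\R^5}\frac{|g(t-|y|,x+y)|^q}{(r+|y|)^2}\,dy\Big)^{1/q},\\
[g]_r=\sup_{h\neq0}|h|^{-1/2}\|g^h\|_{2,r}.
\end{gather*}
These quantities are translation invariant, so convolution in $x$ with an $L^1$ kernel is bounded for each of them. Clearly $\|g\|_{4,r}^4\leq r^{-2}\Phi(g)$.

A \emph{box of size $r$} is a set $Q=J\times B(x_Q,r)$ with $|J|=r/2$. A \emph{cutoff for $Q$} is a function $\eta\in C_c^\infty(B(x_Q,r))$ with $0\leq\eta\leq1$ and $|\nabla\eta|\lesssim r^{-1}$. By H\"older's inequality,
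\begin{equation}\label{cut}
\|\partial(\eta g)(t)\|_{L^2}\lesssim\|\partial g(t)\|_{L^2(B(x_Q,r))}+\|g(t)\|_{L^{10/3}(B(x_Q,r))}.
\end{equation}

\subsection{Strichartz estimates for NLW}
If $\Box w=G$, then \cite{GV,KT}
\begin{equation}\label{str}
\|w\|_{L^3_{t,x}}+\|(w,w_t)\|_{L^\infty_t(\dot H^{1/2}\times\dot H^{-1/2})}\lesssim\|(w,w_t)(t_0)\|_{\dot H^{1/2}\times\dot H^{-1/2}}+\|G\|_{L^{3/2}_{t,x}} .
\end{equation}
This gives the usual continuation criteria.

\begin{lemma}\label{lem_cont}
Let $u$ be a solution to (NLW).
\begin{enumerate}
\item If $u\in L^6([0,T_*)\times\R^5)$, then $T_*=\infty$ and $u$ scatters.
\item If $T_*<\infty$ and $u\in L^6([T_*-\rho,T_*)\times B(x_0,\rho))$ for some $\rho>0$, then $x_0$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
On a ball $B$, or on $B=\R^5$, the Gagliardo--Nirenberg inequality gives
\[
\|u^3\|_{W^{k,3/2}(B)}\lesssim_k\|u\|_{L^6(B)}^2\|u\|_{W^{k,3}(B)} .
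\]
For (1), let $\Omega=[t',T_*)\times\R^5$. For (2), let
\[
\Omega=\{t'\leq t<T_*,\ |x-x_0|<\rho/2+T_*-t\}.
\]
Given $k$, take $t'$ so close to $T_*$ that $\|u\|_{L^6(\Omega)}$ is small. By finite speed of propagation, \eqref{str} applies on $\Omega$ to each $\nabla^\alpha u$ with $|\alpha|\leq k$, with the source restricted to $\Omega$. Absorbing the nonlinear term on $\Omega\cap\{t\leq t''\}$ and letting $t''\uparrow T_*$, we get $\nabla^\alpha u\in L^3(\Omega)$ and $\nabla^\alpha(u^3)\in L^{3/2}(\Omega)$. Hence the $L^{5/2}_x$ norms of $\nabla^\alpha u$ on the sections of $\Omega$ are bounded. As $k$ is arbitrary, Sobolev embedding and the equation give (2), and give $T_*=\infty$ in (1). Scattering follows from \eqref{str} and $\nabla(u^3)\in L^{3/2}_{t,x}$.
\end{proof}

\subsection{Basic Littlewood--Paley theory}
The letter $K$ denotes a dyadic frequency. We use the standard spatial projections $P_K$, $P_{\leq K}$, $P_{>K}$, built from a radial bump equal to $1$ on $|\xi|\leq1$ and supported in $|\xi|\leq\frac{11}{10}$. We write $g_K=P_Kg$, and similarly $g_{\leq K}$ and $g_{>K}$. We let $\widetilde P_K$ be an annular projection with $\widetilde P_KP_K=P_K$.

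By stationary phase, the kernel $\mathcal K_K(s,y)$ of $e^{-is|\nabla|}|\nabla|^{-1}P_K$ obeys the standard bound
\begin{equation}\label{kernel}
|\mathcal K_K(s,y)|\lesssim K^4\langle Ks\rangle^{-2}\langle K(|y|-s)\rangle^{-10}\leq K^2s^{-2}\langle K(|y|-s)\rangle^{-10},\qquad s>0 .
\end{equation}

\subsection{Energy flux and traces on cones}
Let $\mathbf e=\frac12|\partial u|^2+\frac14u^4$ be the energy density. The flux of $\mathbf e$ through a backward cone is at least $\frac14\int u^4$; see \cite{Strauss}. Consequently,
\begin{equation}\label{flux}
\Phi(1_Ju)\lesssim E,\qquad
\Phi\big(1_{J\times B(x_0,R)}u\big)\lesssim\int_{B(x_0,R+|J|)}\mathbf e(\inf J,x)\,dx
\end{equation}
for every compact interval $J\subset[0,T_*)$. For the second bound, integrate the energy identity over the intersection of the given solid cone with the domain of determinacy of the larger ball. We also have
\begin{equation}\label{fsp}
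\int_{B(x_0,R)}\mathbf e(t,x)\,dx\leq\int_{B(x_0,R+|t-t'|)}\mathbf e(t',x)\,dx,
\end{equation}
and the same holds for the energy density of a free wave.

If $g$ is smooth on $J\times\R^5$ and $q\geq2$, the fundamental theorem of calculus in $t$ gives
\begin{equation}\label{trace}
\int_{C(t,x)}|g|^q\leq\int_{\R^5}\sup_J|g|^q\,dx\lesssim\int_J\int_{\R^5}|J|^{-1}|g|^q+|g|^{q-1}|g_t|\,dx\,dt .
\end{equation}

\begin{lemma}\label{lem_trace}
Let $g$ be smooth on $J\times\R^5$ and supported in a box $J\times B$ of size $r$. Set $m=\sup_J\|\partial g\|_{L^2_x}$. Then
\[
\Phi(g)\lesssim m\int_J\|g\|_{L^6_x}^3\,dt,\qquad[g]_r^2\lesssim m^2/r .
\]
\end{lemma}

\begin{proof}
Poincar\'e's inequality gives $\|g\|_{L^2_x}\lesssim rm$. The first bound then follows from \eqref{trace} with $q=4$ and Cauchy--Schwarz. Next, $\|g^h\|_{L^2_x}\lesssim\min(|h|,r)\,m$ and $\|\partial_tg^h\|_{L^2_x}\leq2m$. So \eqref{trace} with $q=2$ gives $\int_{C(t,x)}|g^h|^2\lesssim r|h|m^2$.
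\end{proof}

\section{Free waves on light cones}\label{sec_cone}

For a real free wave $w$ let $\psi=w+i|\nabla|^{-1}w_t$, so that $\psi_t=-i|\nabla|\psi$. Given a time $\tau$, define
\begin{align*}
e_K&=\|\nabla\psi_K\|_{L^2_x},& e(w)&=\|\partial w\|_{L^2_x}\sim\Big(\sum_Ke_K^2\Big)^{1/2},\\
Z_K&=\sup_x\|\psi_K(\cdot,x)\|_{L^2_t(\tau,\infty)},& Z(w,\tau)&=\Big(\sum_KZ_K^2\Big)^{1/2},
\end{align*}
and
\[
Y(w,\tau)=\sup_KK^{-1/2}\|\psi_K\|_{L^\infty([\tau,\infty)\times\R^5)} .
\]
We drop the arguments when they are clear. The scaling of (NLW) multiplies $e$ by $\lambda^{-1/2}$, and $Y$ and $Z$ by $\lambda^{1/2}$, up to absolute constants.

The first lemma is a refined Sobolev inequality in the sense of \cite{GMO}, proved by Hedberg's method \cite{Hedberg}.

\begin{lemma}\label{lem_pt}
We have $Y\lesssim Z$. Moreover, for $t\geq\tau$,
\begin{equation}\label{pt}
\|w(t)\|_{L^6_x}^3\lesssim Y^2e,\qquad w(t,x)^4\lesssim Y^2\sum_KK|w_K(t,x)|^2 .
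\end{equation}
\end{lemma}

\begin{proof}
On $[\tau,\infty)$ we have $|\psi_K|^2\leq2\|\psi_K\|_{L^2_t}\||\nabla|\psi_K\|_{L^2_t}\lesssim KZ_K^2$. This proves $Y\lesssim Z$. For $b>0$ let $G_b=(\sum_KK^{2b}|w_K|^2)^{1/2}$. Then
\[
|w|\leq\sum_K\min(K^{1/2}Y,K^{-b}G_b)\lesssim Y^{\frac{2b}{2b+1}}G_b^{\frac1{2b+1}} .
\]
The choices $b=1$ and $b=\frac12$ give \eqref{pt}.
\end{proof}

We next bound a free wave on a cone by its data at the time of the vertex. The proof is given in Appendix \ref{app}.

\begin{lemma}\label{lem_weight}
Let $w=S(t)(g,\dive V)$, where $g\in H^1(\R^5)$ and $V\in H^1(\R^5;\R^5)$. Then
\begin{equation}\label{weight}
\int_{\R^5}\frac{|w(-|y|,y)|^2}{|y|^2}\,dy\lesssim\int_{\R^5}\frac{|g(x)|^2+|V(x)|^2}{|x|^2}\,dx .
\end{equation}
\end{lemma}

\begin{proposition}[Non-concentration on cones]\label{prop_cone}
For every $t_0\geq\tau$ and $x_0\in\R^5$,
\begin{equation}\label{cone}
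K\int_{\R^5}\frac{|w_K(t_0-|y|,x_0+y)|^2}{|y|^2}\,dy\lesssim Z_Ke_K .
\end{equation}
\end{proposition}

\begin{proof}
We may take $x_0=0$. The components of $U=\nabla\Delta^{-1}w_K$ are free waves, and $w_K$ has data $(\dive U,\dive U_t)$. By Lemma \ref{lem_weight}, it suffices to bound $\int|x|^{-2}|\partial U(t_0)|^2dx$.

Each component of $\partial U$ is the convolution in $x$ of $\operatorname{Re}\psi_K$ or $\operatorname{Im}\psi_K$ with a kernel bounded in $L^1$. Averaging \eqref{fsp} in $t'$, we get for every $R>0$
\[
\int_{|x|\leq R}|\partial U(t_0)|^2dx\leq\frac1R\int_{t_0}^{t_0+R}\int_{|x|\leq2R}|\partial U|^2\,dx\,dt\lesssim R^4Z_K^2 .
\]
The left side is also $\lesssim K^{-2}e_K^2$. Summing over dyadic $R$,
\[
\int\frac{|\partial U(t_0)|^2}{|x|^2}\,dx\lesssim\sum_R\min(R^2Z_K^2,R^{-2}K^{-2}e_K^2)\lesssim K^{-1}Z_Ke_K.\qedhere
\]
\end{proof}

We will use this in the following localized form.

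\begin{lemma}\label{lem_loc}
Let $Q=J\times B$ be a box of size $r$ with $J\subset[\tau,\infty)$. Let $\eta$ be a cutoff for $Q$, and let $g=1_J\eta w$. Then
\[
[g]_r^2\lesssim Ze,\qquad\|g\|_{4,r}^4\lesssim Y^2\min(Ze,\,e^2/r).
\]
\end{lemma}

\begin{proof}
Only cones whose vertex has time at least $\tau$ meet $J\times\R^5$. So \eqref{cone} gives
\[
\|1_Jw_K\|_{2,r}+K^{-1}\|1_J\nabla w_K\|_{2,r}\lesssim K^{-1/2}(Ze)^{1/2}.
\]
Therefore
\[
\|1_Jw^h\|_{2,r}\lesssim\sum_K\min(1,K|h|)K^{-1/2}(Ze)^{1/2}\lesssim|h|^{1/2}(Ze)^{1/2}.
\]
Let $Q^*=J\times2B$, so that $\|1_{Q^*}\|_{2,r}\lesssim r^{3/2}$. For $t\geq\tau$, Lemma \ref{lem_pt} and Bernstein's inequality give
\[
|w_K|\lesssim\min(K^{1/2}Z,K^{3/2}e)\leq K(Ze)^{1/2}.
\]
Using this for $K\leq1/r$, and the cone bound for $K>1/r$, we get $\|1_{Q^*}w\|_{2,r}\lesssim r^{1/2}(Ze)^{1/2}$.

For $|h|\leq r$ we have $|g^h|\lesssim1_J|w^h|+r^{-1}|h|1_{Q^*}|w|$. For $|h|>r$ we have $\|g^h\|_{2,r}\leq2\|g\|_{2,r}$. The first claim follows.

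The bound $\|g\|_{4,r}^4\lesssim Y^2Ze$ follows from \eqref{pt}, \eqref{cone} and Cauchy--Schwarz in $K$. Finally,
\[
K\int_{C(t,x)}1_Q|w_K|^2\lesssim re_K^2 .
\]
This follows from \eqref{trace} when $Kr\geq1$, and from $|w_K|\lesssim K^{3/2}e_K$ when $Kr<1$. Together with \eqref{pt}, it gives $\Phi(g)\lesssim rY^2e^2$, and hence the remaining bound.
\end{proof}

\section{Bounds of energy-flux type for distant sources}\label{sec_source}

We now show that a wave emitted by a cubic source is better behaved than a general wave of the same energy, once it has left the source.

\begin{proposition}\label{prop_source}
Let $f$ be smooth and compactly supported on a slab $J\times\R^5$, and let $w$ be the wave emitted by $f^3$. If $r>0$ and $\tau\geq\sup J+r/4$, then
\begin{align}
Z(w,\tau)&\lesssim r^{-2}\,\Phi(f)^{1/2}\,\|\nabla f\|_{L^2_{t,x}},\label{Zest}\\
Y(w,\tau)&\lesssim\|f\|_{4,r}^2\,[f]_r+e(w)/r.\label{Yest}
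\end{align}
\end{proposition}

\begin{proof}
We have $\psi(t)=-i\int_Je^{-i(t-s)|\nabla|}|\nabla|^{-1}f^3(s)\,ds$. Let $G$ be any function on the slab with $P_KG=P_K(f^3)$. We apply \eqref{kernel} and substitute $s=t+b-|y|$. For $t\geq\tau$ this gives
\begin{equation}\label{rep}
|\psi_K(t,x)|\lesssim\int_\R K^2\langle Kb\rangle^{-10}\int_{\R^5}\frac{|G(t+b-|y|,x+y)|}{(|y|-b)^2}\,dy\,db .
\end{equation}
On the support of the integrand, $|y|-b=t-s\geq r/4$.

To prove \eqref{Zest}, take $G=f^3-(f_{\leq K/8})^3$. Then $|G|\lesssim(f^2+f_{\leq K/8}^2)|f_{>K/8}|$, and Cauchy--Schwarz on each cone gives
\[
\int_{C(t,x)}|G|\lesssim\Phi(f)^{1/2}\Big(\int_{C(t,x)}|f_{>K/8}|^2\Big)^{1/2}.
\]
For fixed $x$ the cones $C(t,x)$ foliate space-time. Hence the $L^2_t$ norm of the right side is $\Phi(f)^{1/2}\|f_{>K/8}\|_{L^2_{t,x}}$. By \eqref{rep} and Minkowski's inequality,
\[
Z_K\lesssim r^{-2}\Phi(f)^{1/2}K\|f_{>K/8}\|_{L^2_{t,x}} .
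\]
Square summing in $K$ proves \eqref{Zest}.

We turn to \eqref{Yest}. If $K\leq1/r$, Bernstein's inequality gives $K^{-1/2}|\psi_K|\lesssim Ke\leq e/r$. If $K>1/r$, then $r+|y|\lesssim(|y|-b)\langle Kb\rangle$ on the support of the integrand in \eqref{rep}. Taking $G=\widetilde P_K(f^3)$, we obtain
\[
|\psi_K|\lesssim K\|\widetilde P_K(f^3)\|_{1,r}.
\]
By Cauchy--Schwarz and translation invariance,
\[
\|(f^3)^h\|_{1,r}\lesssim\|f\|_{4,r}^2\|f^h\|_{2,r}\leq|h|^{1/2}\|f\|_{4,r}^2[f]_r .
\]
The kernel of $\widetilde P_K$ is a Schwartz function at scale $1/K$ with mean zero. It follows that $\|\widetilde P_K(f^3)\|_{1,r}\lesssim K^{-1/2}\|f\|_{4,r}^2[f]_r$, which completes the proof.
\end{proof}

For solutions of (NLW), the right side of \eqref{Zest} is controlled by the energy alone.

\begin{lemma}\label{lem_old}
Let $u$ be a solution to (NLW). Let $J\subset[0,T_*)$ be a compact interval with $|J|\leq r$, and let $\tau\geq\sup J+r/4$.
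\begin{enumerate}
\item The wave $w$ emitted by $1_Ju^3$ obeys $e(w)\lesssim E^{1/2}$ and $Z(w,\tau)\lesssim r^{-3/2}E$.
\item Let $\eta\in C_c^\infty(B(x_0,34r))$ satisfy $|\nabla^j\eta|\lesssim r^{-j}$ for $j\leq2$. Then the wave emitted by $1_J(\eta u)^3$ obeys the same bounds with $E$ replaced by
\[
\mathcal E=\sup_{t\in J}\int_{B(x_0,35r)}|\partial u|^2+u^4+r^{-2}u^2\,dx .
\]
\item For every $\tau'>0$, the wave $w=S(t)(u_0,u_1)$ obeys $Z(w,\tau')\lesssim D(\tau')^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds for $Z$ in (1) and (2) follow from \eqref{Zest} and \eqref{flux}. In (1), $w$ is the difference of the free evolutions of $(u,u_t)$ from the two endpoints of $J$, which bounds $e(w)$. In (2), we apply Duhamel's formula to
\[
\Box(\eta^3u)=-(\eta u)^3-2\nabla(\eta^3)\cdot\nabla u-u\Delta(\eta^3).
\]
The data of $\eta^3u$ at the endpoints of $J$ have energy norm $\lesssim\mathcal E^{1/2}$. The last two terms have $L^1_t(J;L^2_x)$ norm $\lesssim\mathcal E^{1/2}$. This bounds $e(w)$.

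For (3), let $g=|\nabla|u_0+iu_1$. By \eqref{kernel},
\[
|\psi_K(t,x)|\lesssim K^2t^{-2}\int\langle K(|y|-t)\rangle^{-10}|\widetilde P_Kg(x-y)|\,dy .
\]
Minkowski's inequality gives $Z_K\lesssim(\tau')^{-2}K^{3/2}\|\widetilde P_Kg\|_{L^1}$, and we square sum in $K$.
\end{proof}

\section{Improved integrability properties}\label{sec_key}

This section contains the main estimate. We state it at unit scale and at time zero, on a region which shrinks faster than light. For $0<R\leq\infty$ let
\[
\Gamma=\{(t,x):-1\leq t\leq0,\ x\in\Gamma_t\},\qquad\Gamma_t=B(0,R+10|t|).
\]

\begin{proposition}\label{prop_key}
Let $A\geq1$ and $0<\delta,\beta\leq1$. Let $u$ be a smooth, compactly supported solution of $\Box u+u^3=0$ on $[-1,0]\times\R^5$. Assume that
\begin{enumerate}
\item[(a)] $\|\partial u(t)\|_{L^2(\Gamma_t)}+\|u(t)\|_{L^{10/3}(\Gamma_t)}\leq1$ for $-1\leq t\leq0$;
\item[(b)] $\int_{-r}^0\|u(t)\|^3_{L^6(\Gamma_t)}dt\leq\delta r$ for $0<r\leq1$;
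\item[(c)] on $\Gamma$, the free evolution of $(u,u_t)(-1)$ equals a finite sum $\sum_iW_i$ of free waves with
\[
\max_iZ(W_i,-\tfrac12)\leq\beta,\qquad\sum_i\big(Z(W_i,-\tfrac12)\,e(W_i)\big)^{1/4}\leq A .
\]
\end{enumerate}
Then
\begin{equation}\label{key}
\|u(0)\|_{L^6(B(0,R))}^3\leq C_A(\delta^{3/2}+\beta).
\end{equation}
\end{proposition}

\begin{proof}
Implicit constants may depend on $A$. By Lemma \ref{lem_pt} and (c),
\begin{equation}\label{W6}
\sum_i\|W_i(t)\|_{L^6_x}\lesssim\beta^{1/3}\qquad\text{for }t\geq-\tfrac12 .
\end{equation}

We begin by decomposing the source into boxes. Fix a nonnegative function $\chi\in C_c^\infty(B(0,1))$ with $\sum_{z\in\frac15\mathbb Z^5}\chi(x-z)^3=1$. For dyadic $r\leq1$ put
\[
J_r=[-r,-r/2],\qquad\ell=\ell(r)=1+\log(1/r).
\]
Let $\mathcal Q_r$ be the family of boxes $Q=J_r\times B(rz,r)$ with $z\in\frac15\mathbb Z^5$ and $B(rz,r)\subset B(0,R+5r)$. These boxes lie in $\Gamma$. Their cutoffs $\eta_Q=\chi(x/r-z)$ satisfy $\sum_Q\eta_Q^3=1$ on $B(0,R+3r)$.

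Let $f_Q=1_{J_r}\eta_Qu$, and let $w_Q$ be the wave emitted by $f_Q^3$. We write
\[
e_Q=e(w_Q),\qquad Z_Q=Z(w_Q,-r/4),\qquad Y_Q=Y(w_Q,-r/4).
\]
For $-r/2\leq t\leq0$, the wave $w_Q(t)$ is supported in $B(rz,2r)$.

Now let $r\leq\frac14$. Let $v_r$ solve $\Box v_r=-1_\Gamma u^3$ with zero data at time $-2r$. By the energy estimate, Sobolev embedding and (b),
\begin{equation}\label{near}
\sup_{-2r\leq t\leq0}\big(\|\partial v_r(t)\|_{L^2}+\|v_r(t)\|_{L^{10/3}}\big)\lesssim r .
\end{equation}
Duhamel's formula and finite speed of propagation give
\begin{equation}\label{split}
u=\sum_iW_i+\sum_{4r\leq r'\leq1}\ \sum_{Q'\in\mathcal Q_{r'}}w_{Q'}+v_r
\end{equation}
at all points of $\Gamma$ with $t\geq-r$ and $|x|\leq R+5r$. Indeed, the backward cone of such a point stays in $\Gamma$, and during $J_{r'}$ it stays in $B(0,R+3r')$.

In particular \eqref{split} holds on every $Q\in\mathcal Q_r$. On a given $Q$, only $O(1)$ of the waves $w_{Q'}$ are nonzero for each $r'$, and we discard the others. Note that $J_r\subset[-r'/4,0]$, so Lemmas \ref{lem_pt} and \ref{lem_loc} apply to these waves on $Q$. Note also that $v_r$ is smooth on $Q$, by \eqref{split}.

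\smallskip
\noindent\emph{Step 1: basic bounds.}
Let $Q\in\mathcal Q_r$. By (a) and \eqref{cut}, $\|\partial f_Q(t)\|_{L^2}\lesssim1$ on $J_r$. So (b), Lemma \ref{lem_trace} and \eqref{Zest} give
\begin{equation}\label{s1}
e_Q\lesssim\delta r,\qquad\Phi(f_Q)\lesssim\delta r,\qquad\|f_Q\|_{4,r}^4\lesssim\delta/r,\qquad Z_Q\lesssim1/r .
\end{equation}
In particular,
\begin{equation}\label{s1b}
Z_Qe_Q\lesssim1 .
\end{equation}

\smallskip
\noindent\emph{Step 2: regularity on cones.}
We claim that
\begin{equation}\label{s2}
[f_Q]_r\lesssim\ell .
\end{equation}
For $r\geq\frac12$ this follows from Lemma \ref{lem_trace}. For $r\leq\frac14$, multiply \eqref{split} by $1_{J_r}\eta_Q$. By Lemma \ref{lem_loc} and (c), the waves $W_i$ together contribute $O(1)$. By Lemma \ref{lem_loc} and \eqref{s1b}, each of the $O(\ell)$ waves $w_{Q'}$ contributes $O(1)$. By Lemma \ref{lem_trace}, \eqref{cut} and \eqref{near}, the term $v_r$ contributes $O(r^{1/2})$. This proves \eqref{s2}.

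Inserting \eqref{s1} and \eqref{s2} into \eqref{Yest}, we obtain for all boxes
\begin{equation}\label{s2b}
Y_Q^2\lesssim\ell^2/r .
\end{equation}

\smallskip
\noindent\emph{Step 3: a power gain for the flux.}
We claim that
\begin{equation}\label{s3}
\|f_Q\|_{4,r}^4\lesssim r^{-1/2}\ell^6 .
\end{equation}
For $r\geq\frac12$ this is contained in \eqref{s1}. For $r\leq\frac14$ we use \eqref{split} again. Lemma \ref{lem_loc}, the bound $Y\lesssim Z$, and (c) give
\[
\sum_i\|1_{J_r}\eta_QW_i\|_{4,r}\lesssim1 .
\]
For $Q'\in\mathcal Q_{r'}$, Lemma \ref{lem_loc} together with \eqref{s1}, \eqref{s1b} and \eqref{s2b} gives
\[
\|1_{J_r}\eta_Qw_{Q'}\|_{4,r}^4\lesssim\frac{\ell^2}{r'}\min\Big(1,\frac{(r')^2}r\Big)\leq r^{-1/2}\ell^2 .
\]
There are $O(\ell)$ such terms, so their sum obeys the bound in \eqref{s3}.

It remains to treat $v_r$. By \eqref{pt}, \eqref{s1} and \eqref{s2b}, we have $\|w_{Q'}(t)\|_{L^6_x}^3\lesssim\ell^2$ on $J_r$. We solve \eqref{split} for $v_r$ and use (b) and \eqref{W6} to get
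\[
\int_{J_r}\|\eta_Qv_r\|_{L^6_x}^3\,dt\lesssim r\ell^5 .
\]
Lemma \ref{lem_trace}, \eqref{cut} and \eqref{near} now give
\[
\|1_{J_r}\eta_Qv_r\|_{4,r}^4\lesssim r^{-2}\cdot r\cdot r\ell^5=\ell^5 .
\]
This proves \eqref{s3}.

\smallskip
\noindent\emph{Step 4: summation.}
The geometric mean of \eqref{s3} and the third bound in \eqref{s1} is
\[
\|f_Q\|_{4,r}^4\lesssim\delta^{1/2}r^{-3/4}\ell^3 .
\]
A second application of \eqref{Yest}, with \eqref{s2} and $e_Q/r\lesssim\delta$, yields
\[
Y_Q^2\lesssim\delta^{1/2}r^{-3/4}\ell^5 .
\]
By Minkowski's inequality and (b),
\[
\sum_{Q\in\mathcal Q_r}e_Q^2\leq\Big(\int_{J_r}\Big(\sum_{Q\in\mathcal Q_r}\|f_Q\|_{L^6_x}^6\Big)^{1/2}dt\Big)^2\lesssim(\delta r)^2 .
\]
For fixed $r$, the supports of the functions $w_Q(0)$ have bounded overlap. Hence \eqref{pt} gives
\[
\Big\|\sum_{Q\in\mathcal Q_r}w_Q(0)\Big\|_{L^6_x}^3\lesssim\Big(\sum_{Q\in\mathcal Q_r}Y_Q^4e_Q^2\Big)^{1/2}\lesssim\delta^{3/2}r^{1/4}\ell^5 .
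\]
The cube roots of these bounds are summable over dyadic $r\leq1$.

Finally, evaluate \eqref{split} at $t=0$ on $B(0,R)$ and let $r\to0$. By \eqref{near}, $v_r(0)\to0$ in $L^{10/3}$. Fatou's lemma and \eqref{W6} give $\|u(0)\|_{L^6(B(0,R))}\lesssim\beta^{1/3}+\delta^{1/2}$, which is \eqref{key}.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec_proof}

The following form of the rising sun lemma converts Proposition \ref{prop_key} into a bound for all later times.

\begin{lemma}\label{lem_sun}
Let $N\geq0$ be continuous on $[t_0,T)$, where $t_0+2<T$, and suppose that $\int_{t_0}^{t_0+2}N\leq\delta/2$. Suppose also that $N(t)\leq\delta/2$ at every $t\in[t_0+1,T)$ for which
\begin{equation}\label{good}
\int_{t-r}^tN\leq\delta r\qquad\text{for all }0<r\leq1 .
\end{equation}
Then $N\leq\delta$ on $[t_0+2,T)$.
\end{lemma}

\begin{proof}
Let $t_1$ minimize $G(t)=\int_{t_0}^tN-\delta(t-t_0)$ on $[t_0,t_0+2]$. We have $G\geq-\delta$ on $[t_0,t_0+1]$ and $G(t_0+2)<-\delta$, so $t_1>t_0+1$. By minimality \eqref{good} holds at $t_1$, and therefore $N(t_1)\leq\delta/2$. If there were a first time $t_2>t_1$ with $N(t_2)=\delta$, then \eqref{good} would hold at $t_2$ as well. This would give $N(t_2)\leq\delta/2$, a contradiction.
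\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By scaling we may assume that $E=\varepsilon$, a small absolute constant to be chosen. Put $N(t)=\|u(t)\|^3_{L^6_x}$.

Let $\rho\geq1$ and $t_*+\rho\leq t<T_*$. The free evolution of $(u,u_t)(t-\rho)$ is the sum of the linear evolution of the data and of the waves emitted by $u^3$ during the intervals
\[
[t-2r,t-r]\cap[0,\infty),\qquad r=2^j\rho\leq t,\quad j\geq0 .
\]
All of these waves have $e\lesssim E^{1/2}$. Let $\tau=t-\rho/2$. By Lemma \ref{lem_old}, the emitted waves have $Z(\cdot,\tau)\lesssim r^{-3/2}E$. Since $\tau\geq\max(t_*,\rho/2)$, the linear evolution of the data has $Z(\cdot,\tau)\lesssim D\tau^{-2}\lesssim\rho^{-3/2}E$.

We rescale $[t-\rho,t]$ to $[-1,0]$ and take $R=\infty$. If $\varepsilon$ is small, then hypotheses (a) and (c) of Proposition \ref{prop_key} hold, with an absolute constant $A$ and with $\beta\sim E/\rho$. We conclude that, for an absolute constant $C_1$ and all $0<\theta\leq1$,
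\begin{equation}\label{impl}
\sup_{0<r\leq\rho}\frac1r\int_{t-r}^tN\leq\theta\rho^{-1/2}
\quad\Longrightarrow\quad
N(t)\leq C_1\rho^{-1/2}\big(\theta^{3/2}+\varepsilon/\rho\big).
\end{equation}
Fix $\delta\leq1$ with $C_1\delta^{1/2}\leq\frac18$, and then $\varepsilon$ with $C_1\varepsilon\leq\delta/8$. With $\rho=4^k$ and $\theta=2^{-k}\delta$, \eqref{impl} gives, for $k\geq0$ and $t_*+4^k\leq t<T_*$,
\begin{equation}\label{implk}
\sup_{0<r\leq4^k}\frac1r\int_{t-r}^tN\leq4^{-k}\delta
\quad\Longrightarrow\quad N(t)\leq4^{-k-1}\delta .
\end{equation}

Choose $c$ and $C$ so that \eqref{quiet} implies $|I|\geq2$ and $\int_IN\leq\delta|I|/8$. The interval $I$ contains at least $|I|/4$ non-overlapping intervals of length $2$. On one of them the integral of $N$ is at most $\delta/2$. Lemma \ref{lem_sun} and the case $k=0$ of \eqref{implk} give $N\leq\delta$ on $[\sup I,T_*)$. If $T_*$ were finite, we would have $u\in L^6([0,T_*)\times\R^5)$, contradicting Lemma \ref{lem_cont}. Hence $T_*=\infty$.

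Set $\tau_0=\sup I$ and $\tau_{k+1}=\tau_k+4^k$. By \eqref{implk} and induction, $N\leq4^{-k}\delta$ on $[\tau_k,\infty)$. Thus $N(t)\lesssim(1+t-\sup I)^{-1}$, which is \eqref{decay} after undoing the scaling and enlarging $C$. In particular $\int_0^\infty N^2\,dt<\infty$, and $u$ scatters by Lemma \ref{lem_cont}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
By Theorem \ref{thm1}, the second inequality in \eqref{quiet} fails on $[t_*,T]$ and on $[T,2T]$ for all large $T$. Its failure on $[t_*,T]$ gives the first claim.

For the second claim we use the conformal identity \cite{Strauss}. For (NLW) it states that the conformal energy, which is finite and nonnegative, has derivative $-t\|u(t)\|_{L^4_x}^4$. Hence $\int_0^\infty t\|u\|_{L^4_x}^4dt<\infty$. Let $M=\|u\|_{L^\infty([T,2T]\times\R^5)}$. Then
\[
cE^{-1/2}T\leq\int_T^{2T}\|u\|_{L^6_x}^3dt\leq M\int_T^{2T}\|u\|^2_{L^4_x}dt\leq M\Big(\int_T^{2T}t\|u\|_{L^4_x}^4dt\Big)^{1/2}.
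\]
The last factor tends to zero, so $M/T\to\infty$.
\end{proof}

We now suppose that $T=T_*<\infty$. Let $\mu$ be a weak-$*$ limit of the measures $\mathbf e(t,x)\,dx$ along some sequence $t\uparrow T$. Then $\mu(\R^5)\leq E$, and \eqref{fsp} gives
\begin{equation}\label{mu}
\int_{B(x_0,R)}\mathbf e(t,x)\,dx\leq\mu\big(\overline B(x_0,R+T-t)\big),\qquad0\leq t<T .
\end{equation}

\begin{proposition}[Regularity criterion]\label{prop_reg}
Suppose that $\sup_{r>0}r^{-s}\mu(B(x_0,r))<\infty$ for some $s\in(1,2)$, and that
\begin{equation}\label{locquiet}
\liminf_{\rho\to0}\ \rho^{-1/2}\int_{T-3\rho}^{T-\rho}\|u(t)\|^3_{L^6(B(x_0,31\rho))}\,dt=0 .
\end{equation}
Then $x_0$ is regular.
\end{proposition}

\begin{proof}
Constants may depend on $u$, $x_0$ and $s$, but not on $\rho$. Let $\gamma=(s-1)/2$. By \eqref{mu} and H\"older's inequality, for $r\leq T$ and $0<T-t\leq4r$,
\begin{equation}\label{locen}
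\int_{B(x_0,35r)}|\partial u|^2+u^4+r^{-2}u^2\,dx+\|u\|^2_{L^{10/3}(B(x_0,35r))}\lesssim r^{1+\gamma}.
\end{equation}
For small $\rho$ define
\[
B_t=B\big(x_0,\rho+10(T-t)\big),\qquad N(t)=\|u(t)\|^3_{L^6(B_t)},\qquad T-3\leq\rho^{-1}(t-T)+T<T ,
\]
that is, for $T-3\rho\leq t<T$. Fix $t\in[T-2\rho,T)$. We rescale $[t-\rho,t]$ to $[-1,0]$, so that the balls $B_{t'}$ become the sections of a region $\Gamma$. By \eqref{locen}, hypothesis (a) of Proposition \ref{prop_key} holds when $\rho$ is small.

We verify hypothesis (c). For $r=2^j\rho\leq t$ with $j\geq0$, let $\eta_r$ be as in Lemma \ref{lem_old}(2), with $\eta_r=1$ on $B(x_0,33r)$. Let $W_r$ be the wave emitted by $(\eta_ru)^3$ during $[t-2r,t-r]\cap[0,T)$. By finite speed of propagation, the free evolution of $(u,u_t)(t-\rho)$ agrees on $[t-\rho,t]\times B(x_0,31\rho)$ with the sum of the $W_r$ and the linear evolution of the data.

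By Lemma \ref{lem_old} and \eqref{locen},
\[
Z(W_r,t-\rho/2)\lesssim r^{-1/2+\gamma},\qquad e(W_r)\lesssim r^{(1+\gamma)/2},
\]
and the linear evolution of the data has $Z+e\lesssim1$. The products $Ze$ are scale invariant, and $\sum_{r\leq T}r^{3\gamma/8}\lesssim1$. So after rescaling, (c) holds with $A$ independent of $\rho$ and $t$, and with $\beta\lesssim\rho^\gamma$.

Fix $\delta$ with $C_A\delta^{1/2}\leq\frac14$. By \eqref{locquiet}, we may choose $\rho$ so small that $C_A\beta\leq\delta/4$ and
\[
\rho^{-1/2}\int_{T-3\rho}^{T-\rho}N\leq\delta/2 .
\]
Proposition \ref{prop_key} and Lemma \ref{lem_sun}, applied to the rescaled solution, give $N\leq\delta\rho^{-1/2}$ on $[T-\rho,T)$. Therefore $u\in L^6([T-\rho,T)\times B(x_0,\rho))$, and $x_0$ is regular by Lemma \ref{lem_cont}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $s\in(1,2)$. Since $\mu$ is finite, the Vitali covering lemma shows that the set
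\[
\Sigma_0=\Big\{x:\sup_{r>0}r^{-s}\mu(B(x,r))=\infty\Big\}
\]
has $\mathcal H^s$ measure zero. By \eqref{rate} there are $\rho_n\to0$ such that the intervals $I_n=[T-3\rho_n,T-\rho_n]$ satisfy $\int_{I_n}\|u\|^3_{L^6_x}dt\lesssim\rho_n^{-a}$. Let
\[
\mathcal B_n=\Big\{x:\int_{I_n}\|u(t)\|^3_{L^6(B(x,31\rho_n))}\,dt>\rho_n^{s/2}\Big\}.
\]
Suppose that $x_1,\dots,x_m\in\mathcal B_n$ are $62\rho_n$-separated. By Minkowski's inequality,
\[
m\rho_n^s\leq\sum_{j=1}^m\Big(\int_{I_n}\|u\|^3_{L^6(B(x_j,31\rho_n))}dt\Big)^2\leq\Big(\int_{I_n}\|u\|_{L^6_x}^3dt\Big)^2\lesssim\rho_n^{-2a}.
\]
Thus $\mathcal B_n$ is covered by $O(\rho_n^{-s-2a})$ balls of radius $62\rho_n$. Each set $\bigcap_{n\geq n_0}\mathcal B_n$ therefore has Hausdorff dimension at most $s+2a$.

A point which lies outside $\mathcal B_n$ for infinitely many $n$ satisfies \eqref{locquiet}, because $s>1$. By Proposition \ref{prop_reg},
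\[
\Sigma\subset\Sigma_0\cup\bigcup_{n_0}\bigcap_{n\geq n_0}\mathcal B_n .
\]
Hence $\dim\Sigma\leq s+2a$, and we let $s\downarrow1$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem_weight}}\label{app}

The idea is to write $w$ as a sum of derivatives of other free waves along the vector fields of Klainerman \cite{Klainerman}, which are tangent to the cone.

\begin{proof}
For a free wave $W$ put $\overline W(y)=W(-|y|,y)$. The energy flux identity and Hardy's inequality give
\begin{equation}\label{hardy}
\||y|^{-1}\overline W\|_{L^2}\lesssim\|\nabla\overline W\|_{L^2}\leq e(W).
\end{equation}
Both sides of \eqref{weight} are therefore continuous in $(g,V)\in H^1$. By density we may assume that $g,V\in C_c^\infty(\R^5\setminus\{0\})$.

The operators
\[
L_j=t\partial_j+x_j\partial_t,\qquad\Omega_{jk}=x_j\partial_k-x_k\partial_j,\qquad L_0=t\partial_t+x\cdot\nabla
\]
map free waves to free waves. On the cone they act by
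\[
\overline{L_jW}=-|y|\,\partial_j\overline W,\qquad
\overline{\Omega_{jk}W}=\Omega_{jk}\overline W,\qquad
\overline{L_0W}=y\cdot\nabla\overline W .
\]
By \eqref{hardy}, each of these three functions, and also $\overline W$ itself, has norm $\lesssim e(W)$ in $L^2(|y|^{-2}dy)$.

Let $W_j$, $W_{jk}$ and $W_0$ be the free waves with zero initial position and with initial velocities
\[
\frac{x_jg}{|x|^2},\qquad\frac{x_jV_k}{|x|^2},\qquad b=\frac{x\cdot V}{|x|^2},
\]
respectively. A direct computation shows that:
\begin{itemize}
\item $\sum_jL_jW_j$ has data $(g,0)$;
\item $\sum_{j,k}\Omega_{jk}W_{jk}$ has data $(0,\dive V-\dive(xb))$;
\item $(L_0+4)W_0$ has data $(0,x\cdot\nabla b+5b)=(0,\dive(xb))$.
\end{itemize}
Hence
\[
w=\sum_jL_jW_j+\sum_{j,k}\Omega_{jk}W_{jk}+(L_0+4)W_0 .
\]
Each of $W_j$, $W_{jk}$ and $W_0$ has $e\leq\||x|^{-1}g\|_{L^2}+\||x|^{-1}V\|_{L^2}$. This proves \eqref{weight}.
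\end{proof}

\end{document}
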